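# Mobility and Pinning of Penta-Hepta Defects in Hexagonal Patterns

Claude

*Autonomous unpublished manuscript*

The law of motion of penta-hepta defects is re-examined within the three coupled amplitude equations for hexagons. The far field underlying the known mobility tensor is shown to violate an exact conservation law. With the correct field, the logarithmic drag coefficients for climb and glide are $4\pi$ and $20\pi/9$ instead of $7\pi/2$ and $3\pi/2$. For defects with smooth cores, asymptotic matching gives the drift law in closed form and an equation with memory for any number of defects. We also prove that no such law holds for all parameters. When the cross-coupling is below unity and the supercriticality is large, there are defects with nowhere vanishing amplitudes that stay at rest under a finite Peach-Köhler force, asymptotically throughout the band of stable wavenumbers.

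---

A hexagonal pattern adjusts its wavenumbers mainly by moving penta-hepta defects (PHDs), in which two of the three constituent waves carry opposite phase windings. Pismen and Nepomnyashchy [1] proposed a far field for the static defect. Building on it, Tsimring [2] obtained a mobility tensor with three numerically determined constants and concluded that a defect drifts whenever one of its singular modes is detuned. Later work added mean flow, rotation and nonvariational terms [3,4]. In phase-field crystal theory the same defect is treated as an edge dislocation, and its velocity is estimated from a vortex ansatz for the core [5].

This Letter goes beyond Ref. [2] in two ways. First, we correct its mobility tensor at leading order, find the finite terms, and extend the law to interacting defects. This part is an asymptotic calculation which, like Ref. [2], assumes a smooth core. Second, we prove that in an open range of parameters a PHD can be pinned, although the equations are translation invariant. Pinned discontinuous fronts are known in one-dimensional nonlocal models [6], but we know of no earlier result of this kind for PHDs.

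The amplitudes obey [2]

$$\partial_TB_j=(\partial_j+iK_j)^2B_j+\mu B_j+B_{j-1}^*B_{j+1}^*-\sum_l\mathsf G_{jl}|B_l|^2B_j .\tag{1}$$

Here $\partial_j=\mathbf n_j\cdot\nabla$, and the unit vectors $\mathbf n_j$ have polar angles $\phi_j=0,2\pi/3,-2\pi/3$. The $K_j$ are the detunings, and $\mathsf G$ has entries 1 on the diagonal and $\gamma$ elsewhere. We write $\mathbf n_j^\perp$ for $\mathbf n_j$ turned counterclockwise by $\pi/2$. Equation (1) is the gradient flow $\partial_TB_j=-\delta E/\delta B_j^*$ of

$$E=\int\Big[\sum_j\big(|(\partial_j+iK_j)B_j|^2-\mu|B_j|^2\big)+\tfrac12\sum_{j,l}\mathsf G_{jl}|B_j|^2|B_l|^2-2\,\mathrm{Re}\,B_1B_2B_3\Big].\tag{2}$$

Uniform hexagons have amplitudes $B_j^0$, equal to $B_0$ when all $K_j=0$. We put $B_j=|B_j|e^{i\theta_j}$ and $\Phi=\sum_j\theta_j$, and consider the winding numbers $(\delta_1,\delta_2,\delta_3)=(0,1,-1)$.

Take first $K_j=0$. Far from a static core $\Phi=0$, and $\partial_j^2\theta_j$ is independent of $j$. In polar coordinates $(R,\phi)$, try

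$$\theta_j=\delta_j\phi+c_0\cos\phi_j\ln R-c_2\cos(2\phi-\phi_j).\tag{3}$$

The $j$-dependent part of $R^2\partial_j^2\theta_j$ is $(2c_2-c_0/2-1/\sqrt3)\cos(2\phi-\phi_j)$, so $4c_2-c_0=2/\sqrt3$. The purely angular solution used in Refs. [1,2] has $c_0=0$.

However, a second condition comes from the core. Every stationary solution of (1) satisfies

$$\partial_j\,\mathrm{Im}(B_j^*\partial_jB_j)=\mathrm{Im}\,B_1B_2B_3 .$$

The flux of $\mathbf n_j\,\mathrm{Im}(B_j^*\partial_jB_j)$ through a circle is therefore the same for all $j$. For (3) this flux is $\pi B_0^2(c_0-c_2)\cos\phi_j$. Hence $c_0=c_2=2/(3\sqrt3)$, and the solution with $c_0=0$ could only be maintained by an external point force.

Writing $\theta_j=\mathbf n_j\cdot\mathbf u$, we obtain

$$u_X+iu_Y=\frac b{2\pi}\Big(i\phi+\tfrac13\ln R-\tfrac13e^{2i\phi}\Big),\qquad b=\frac{4\pi}{\sqrt3}.\tag{4}$$

This is the Volterra edge dislocation [7], with Burgers vector $\mathbf b$ along $Y$. Its $X$ and $Y$ derivatives are

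$$\frac{b}{6\pi R}\big(2e^{-i\phi}-2e^{i\phi}+e^{3i\phi}\big),\qquad \frac{ib}{6\pi R}\big(2e^{-i\phi}-e^{3i\phi}\big).\tag{5}$$

Since $\sum_j(\mathbf n_j\cdot\mathbf a)^2=\frac32|\mathbf a|^2$, a static defect with a smooth, mirror-symmetric core has

$$\mathrm{Re}\int_{R<R_0}\sum_j\nabla B_j^*\otimes\nabla B_j\simeq B_0^2\,\mathrm{diag}\Big(4\pi\ln\frac{R_0}{\ell_X},\ \frac{20\pi}9\ln\frac{R_0}{\ell_Y}\Big).\tag{6}$$

This defines two core radii $\ell_X,\ell_Y$, which depend only on $\mu$ and $\gamma$. The ratio $5/9$ also occurs in the effective mass of an edge dislocation [7]. With $c_0=0$ the same integral gives the coefficients $7\pi/2$ and $3\pi/2$ of Ref. [2].

Now let several such defects move along paths $\mathbf X_a(T)$, with small velocities, detunings and inverse separations. Outside the cores, (1) reduces to

$$\partial_T\mathbf u=\tfrac14\nabla^2\mathbf u+\tfrac12\nabla(\nabla\cdot\mathbf u).$$

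The longitudinal and transverse modes, $m=L,T$, have diffusivities $D_L=3/4$ and $D_T=1/4$. Let $\hat{\mathbf k}=\mathbf k/k$ and $\mathbf t=\hat{\mathbf k}^\perp$, and let $b_k,b_t$ be the components of $\mathbf b$ along them. The circulation and equilibrium conditions give the static distortion $\nabla\mathbf u$ the Fourier amplitudes $\mathbf g_m/(ik)$, where

$$\mathbf g_L=b_k\mathbf t-\tfrac13b_t\hat{\mathbf k},\qquad \mathbf g_T=b_t\mathbf t-b_k\hat{\mathbf k}.$$

Write $\mathbf u=\sum_a\mathbf u^a(\mathbf R-\mathbf X_a)+\tilde{\mathbf u}$, with $\mathbf u^a$ the static fields. The single-valued remainder is driven by $\sum_a\dot{\mathbf X}_a\cdot\nabla\mathbf u^a$, so

$$\tilde u_m(\mathbf k,T)=\sum_a\int_{-\infty}^Te^{-D_mk^2(T-S)-i\mathbf k\cdot\mathbf X_a(S)}\,\frac{\mathbf g^a_m\cdot\dot{\mathbf X}_a(S)}{ik}\,dS .$$

The Fourier amplitudes of $\partial_T\mathbf u$ are $-D_mk^2\tilde u_m$.

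Following Ref. [8], we project (1) onto a translation of the static defect $a$. That defect is a critical point of $E$ at every position, so $E$ has no term linear in $\tilde{\mathbf u}$. This step requires the absence of a point force. The driving force $-\frac12\partial E/\partial\mathbf X_a$ is then

$$\mathbf F_a=-2\pi B_0^2\sum_j\delta_j^a\Big[K_j+\sum_{a'\ne a}\partial_j\theta_j^{a'}(\mathbf X_a)\Big]\mathbf n_j^\perp .\tag{7}$$

The opposing drag is (6) acting on $\dot{\mathbf X}_a$ inside a radius $R_0$, plus $-\frac32B_0^2\int\nabla\mathbf u^a\cdot\partial_T\mathbf u$ outside it.

To join the two parts, note that excluding $R<R_0$ from the $n$th angular harmonic is equivalent to a Fourier cutoff $\Lambda_n$ with

$$\ln(\Lambda_nR_0)=\int_0^\infty J_n(x)\ln x\,dx .$$

The integral is $\ln2-\gamma_E$ for $n=1$, where $\gamma_E$ is Euler's constant, and is larger by one for $n=3$. With the harmonic weights from (5), $R_0$ cancels and we find

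$$\mathsf I_a\dot{\mathbf X}_a+\frac{3B_0^2}{8\pi^2}\sum_{a',m}\int_{k<\Lambda}\!d^2k\int_{-\infty}^T\!dS\,D_me^{-D_mk^2(T-S)}\cos\{\mathbf k\cdot[\mathbf X_a(T)-\mathbf X_{a'}(S)]\}\,\mathbf g_m^a\,[\mathbf g_m^{a'}\cdot\dot{\mathbf X}_{a'}(S)]=\mathbf F_a .\tag{8}$$

In the climb and glide axes of defect $a$,

$$\mathsf I_a=4\pi B_0^2\,\mathrm{diag}\Big(\ln\frac{2e^{-\gamma_E}}{\Lambda\ell_X}+\frac19,\ \ \frac59\ln\frac{2e^{-\gamma_E}}{\Lambda\ell_Y}+\frac19\Big).$$

The auxiliary wavenumber $\Lambda\ll1$ drops out once it greatly exceeds the velocities and inverse separations. Equation (8) accounts for the dependence on past motion that was noted, but not calculated, in Ref. [2]. For related effects with a single phase field see Ref. [9].

For one defect with constant velocity $\mathbf V=V(\cos\psi,\sin\psi)$, the integrals over $S$ and $k$ give $\ln(D_m\Lambda/V|\cos\alpha|)$, where $\alpha$ is the angle from $\mathbf V$ to $\mathbf k$. In components along and across $\mathbf V$, and omitting terms odd in $\alpha$,

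$$\sum_mg_{m\parallel}^2=b_\parallel^2\big(\tfrac59+\tfrac49\cos4\alpha\big)+b_\perp^2\big(1-\tfrac49\cos2\alpha-\tfrac49\cos4\alpha\big),$$

$$\sum_mg_{m\parallel}g_{m\perp}=-b_\parallel b_\perp\big(\tfrac49+\tfrac89\cos4\alpha\big).$$

Their averages with the weight $-\ln|2\cos\alpha|=-\cos2\alpha+\frac12\cos4\alpha-\dots$ are $b^2/9$ and $-2b_\parallel b_\perp/9$. The unweighted averages of $\mathbf g_L\otimes\mathbf g_L$ and $\mathbf g_T\otimes\mathbf g_T$ are $b^2\mathrm{diag}(\frac12,\frac1{18})$ and $b^2\mathrm{diag}(\frac12,\frac12)$. Collecting terms gives the drift law

$$\boxed{\begin{aligned}4V\cos\psi\,\Big[\ln\frac{V_c}V+\frac29\sin^2\psi\Big]&=\sqrt3\,(K_2+K_3),\\ \frac{20}9V\sin\psi\,\Big[\ln\frac{V_g}V-\frac25\cos^2\psi\Big]&=K_2-K_3,\end{aligned}}\tag{9}$$

$$V_c=3^{1/2}e^{2/9-\gamma_E}/\ell_X,\qquad V_g=3^{1/10}e^{2/5-\gamma_E}/\ell_Y .$$

This replaces Eq. (8) of Ref. [2]. The coefficients $5/2$ and $1$ there become $28/9$ and $8/9$, and the three constants satisfy $w_3=e^{-1/2}w_2$ whatever the values of $\mu$ and $\gamma$. In the limit of small detuning, the earlier law overestimates the glide speed by a factor $40/27$ and the climb speed by $8/7$.

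We turn to the assumption of a smooth core. Equation (1) differentiates $B_j$ only along $\mathbf n_j$, so its phase may jump between neighboring lines of that direction. A winding then needs no zero of $B_j$. Moving such a defect requires a phase slip on every line it crosses, which suggests that it may be pinned.

To state the result, let $0\le\gamma<1$ and $K_j=\mu^{1/2}\kappa_j$. Define $s_j$ by $\sum_l\mathsf G_{jl}s_l=1-\kappa_j^2$. The elastic matrix of the hexagons at large $\mu$ is

$$\mathsf C=\mathrm{diag}(s)-2\,\mathrm{diag}(\kappa)\,\mathsf G^{-1}\mathrm{diag}(\kappa).$$

With $k_j=\mathbf n_j\cdot\mathbf k$ and $v=(k_2k_3,k_3k_1,k_1k_2)$, put

$$P(\mathbf k)=v\cdot\mathsf C^{-1}v,\qquad e(\mathbf p)=\frac34\oint_{k=1}\frac{(\mathbf p\cdot\mathbf k)^2}{P(\mathbf k)}\,d\alpha .$$

Call $\kappa$ *admissible* if $\mathsf C$ is positive definite and the three numbers $e(\mathbf n_j)$ obey the strict triangle inequalities. The second condition is Frank's rule against splitting [7].

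The admissible set is open. For equal $\kappa_j$ the $e(\mathbf n_j)$ coincide by symmetry, and admissibility reduces to

$$K^2<\frac{1-\gamma}{3(1+\gamma)}\,\mu .\tag{10}$$

Beyond this bound the shear modulus is negative. Thus (10) is the entire stable band of equilateral hexagons as $\mu\to\infty$ (cf. Ref. [10]).

**Theorem.** *Fix $0\le\gamma<1$ and a compact set of admissible $\kappa$. There are $\mu_*$ and $C$ such that, for every $\mu>\mu_*$ and every $\kappa$ in this set, Eq. (1) has a stationary solution on the whole plane with bounded $B_j$, $\partial_jB_j$, $\partial_j^2B_j$ and the following properties.*

*(a) It is a $(0,1,-1)$ defect: $1-\cos\Phi$ is integrable, and outside a disc $(|B_j|-B_j^0,\ \partial_j\theta_j)$ differs from the corresponding Volterra field by a square-integrable function.*

*(b) It has no zeros: $\big||B_j|/B_j^0-1\big|\le C\mu^{-1/4}$.*

*(c) No compactly supported perturbation with $\delta B_j$ and $\partial_j\delta B_j$ uniformly small lowers $E$.*

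The Volterra field, defined below for general $\kappa$, decays as $1/R$. It is not square integrable, so (a) determines the charge. The Peach-Köhler force on this solution is nonzero unless $K_2=K_3=0$.

The force comes from a term in (2) that is a total derivative wherever the amplitudes do not vanish. In the proof we remove this term, minimize a truncated energy, and show that the truncation is inactive. Constants $c,C>0$ are uniform in $\kappa$ and in large $\mu$.

*Step 1: rescaling.* Put $\varepsilon=\mu^{-1/4}$, $\mathbf x=\mathbf R/\varepsilon$ and

$$B_j=\mu^{1/2}(a_j+\varepsilon r_j)e^{i\theta_j},\qquad a_j=\mu^{-1/2}B_j^0=s_j^{1/2}+O(\varepsilon^2).$$

Derivatives now refer to $\mathbf x$. Let $q_j=\partial_j\theta_j$ and $z=(r,q)$. Divide the density in (2) by $\mu^{3/2}$, and drop a constant and the term $2\varepsilon^{-1}\sum_ja_j^2\kappa_jq_j$. What remains is

$$\mathcal E=\varepsilon^2\sum_j(\partial_jr_j)^2+W(z)+U(r)(1-\cos\Phi),\qquad U=2\prod_j(a_j+\varepsilon r_j).$$

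Here $W=W_2+W_3$, with quadratic part

$$W_2=\sum_j(a_jq_j+2\kappa_jr_j)^2+r\cdot\mathsf Ar,\qquad \mathsf A=2\,\mathrm{diag}(a)\,\mathsf G\,\mathrm{diag}(a)-4\,\mathrm{diag}(\kappa^2)+O(\varepsilon^2).$$

By Schur complementation, $\mathsf A$ and $W_2$ are positive definite. Minimizing $W_2$ over $r$ gives the matrix $\mathsf C+O(\varepsilon^2)$, which we use from now on in $P$ and $e$.

The part $W_3$ consists of cubic and quartic monomials with coefficients $O(\varepsilon)$ and $O(\varepsilon^2)$. Each involves either only $r$ or a single pair $(r_j,q_j)$. Multiply each of them, and each nonconstant monomial of $U$, by a smooth cutoff in its own variables. The cutoff equals one when all these variables are below $\varepsilon^{-1/2}$ in modulus, and zero when one exceeds $2\varepsilon^{-1/2}$. Then $W_3''$, $U-U(0)$ and $U'$ are uniformly $O(\varepsilon^{1/2})$.

*Step 2: the class of defects.* Define the incompatibility $\iota(\mathbf k)=v\cdot\hat q/(\sqrt3\pi)$. Up to a constant, the phases $\delta_j\phi$, each cut along the ray $\mathbf n_j$, add up to $-2\pi$ times the indicator of the wedge spanned by $\mathbf n_2$ and $\mathbf n_3$. Since $\sum_j\partial_{j-1}\partial_{j+1}q_j=\partial_1\partial_2\partial_3\Phi$, they have $\iota=ik_1$.

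The Volterra field is the $z$ whose transform minimizes $W_2$ at each $\mathbf k$ subject to $\iota=ik_1$. It is homogeneous of degree $-1$ and smooth off the origin. By Saint-Venant's compatibility theorem it comes from phases $\delta_j\phi+\mathbf n_j\cdot\mathbf u$ with $\mathbf u$ single valued.

Let $Z$ be its convolution with a radial function $\eta$, where $\hat\eta\in C_c^\infty$ equals one for $k\le1$. Then $|Z|\le C/(1+|\mathbf x|)$ and $\nabla Z\in L^2$. Put $f=z-Z$ and

$$Q_{\boldsymbol\xi}=\int\Big[\varepsilon^2\sum_j(\partial_jr_j)^2+W_2\big(z-Z(\cdot-\boldsymbol\xi)\big)+U(1-\cos\Phi)\Big].$$

Our class consists of all measurable $(r,\theta)$ with $Q_0<\infty$ for which $r_j,\theta_j$ are locally absolutely continuous on almost every line parallel to $\mathbf n_j$. It contains the Volterra configuration, interpolated linearly along these lines near the origin.

Let $\|g\|^2=\frac34\int|g|^2d^2k/P$, and let $\|g\|_t$ be the same norm over $k<t$. Note that $P$ is comparable to $k^4$. Orthogonal projection at each $\mathbf k$ gives

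$$Q_{\boldsymbol\xi}=\|\iota-\iota_{\boldsymbol\xi}\|^2+Q',\qquad \iota_{\boldsymbol\xi}=ik_1\hat\eta\,e^{-i\mathbf k\cdot\boldsymbol\xi},\tag{11}$$

with $Q'\ge0$ independent of $\boldsymbol\xi$. Put $M=Q_0+M_0$, where $M_0$ is a large constant.

*Step 3: reduction to point dislocations.* Let $\mathbb L$ be the lattice generated by the $\mathbf n_j$. We show that there are at most $CM$ points $\mathbf x_a$ with moments $\mathbf p_a\in\mathbb L$ such that

$$\Big\|\iota-\sum_ai\mathbf k\cdot\mathbf p_a\,e^{-i\mathbf k\cdot\mathbf x_a}\Big\|_t\le CM^7t\quad(t\le1),\qquad\sum_a|\mathbf p_a|\le CM^4,\qquad \sum_a\mathbf p_a=\mathbf n_1 .\tag{12}$$

Write $\Phi=2\pi m+\varphi$ with $m$ integer valued and $|\varphi|\le\pi$. Let $\Delta_j^t$ be the difference with step $t\mathbf n_j$, and let $\Theta=\Delta_1^{t_1}\Delta_2^{t_2}\Delta_3^{t_3}m$ with $0\le t_j\le1$. Each $\Delta_j^t\theta_j$ is a line integral of $q_j$, and $\Theta$ is integer valued. Hence

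$$\int|\Theta|\le\int\Theta^2\le CM .$$

Let $\Theta_1$ be the difference with unit steps. Its transform obeys

$$\frac2{\sqrt3}\hat\Theta_1=\Big[-\iota+\frac{ik_1k_2k_3\hat\varphi}{\sqrt3\pi}\Big]\prod_j\frac{\sin(k_j/2)}{k_j/2},$$

so $\|\iota+2\hat\Theta_1/\sqrt3\|_t\le CMt$.

For $\mathbf c\in\mathbb R^2/\mathbb L$, let $S[\Theta](\mathbf c)=\sum_{\mathbf x\in\mathbf c+\mathbb L}\Theta(\mathbf x)e^{-i\mathbf k\cdot\mathbf x}$. Its mean over $\mathbf c$ is $2\hat\Theta/\sqrt3$. If $t_j=1$ in $\Theta$, and $\Theta'$ has this step replaced by $t$, then $\Delta_j^t\Theta=\Delta_j^1\Theta'$. Summation by parts gives

$$\Delta_j^tS[\Theta]=(e^{-itk_j}-1)S[\Theta]+e^{-itk_j}(e^{ik_j}-1)S[\Theta'].$$

Differences of $S[\Theta_1]$ in two distinct directions therefore gain a factor $k^2$.

Let $\Pi_j$ average $\mathbf c$ along $\mathbf n_j$, and let $\Pi$ be the full average. Since $\Pi_j\Pi_l=\Pi$ for $j\ne l$,

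$$1-\Pi=(1-\Pi_1)(1-\Pi_2)+\Pi_1(1-\Pi_2)(1-\Pi_3)+\Pi_2(1-\Pi_1)(1-\Pi_3).$$

It follows that $|(1-\Pi)S[\Theta_1]|\le k^2Y(\mathbf c)$, where $Y$ is independent of $\mathbf k$ and $\Pi Y\le CM$. Choose $\mathbf c$ with $Y(\mathbf c)+\sum_{\mathbf c+\mathbb L}|\Theta_1|\le CM$. Then $\omega=-S[\Theta_1](\mathbf c)$ is the transform of at most $CM$ charges $\pm1$ on $\mathbf c+\mathbb L$. It satisfies $\|\iota-\omega\|_t\le CMt$ and $\|\omega-\iota_0\|\le CM$.

The last bound means that pairing the charges with a test function $\chi$ gives at most $CM\|\nabla^2\chi\|_{L^2}+C\sup|\nabla\chi|$. Link charges at distance at most $M^2$, and let $\chi$ be a smoothed indicator of the $M^2/2$-neighborhood of one linked group. The net charge of the group is then an integer of size at most $CM^{-1/2}$, so it is zero.

Each group has diameter at most $CM^3$. Replacing the groups by their dipole moments changes $\omega$ by $O(M^7k^2)$, which gives the first two statements of (12). The third holds because $\|\iota-\iota_0\|$ is finite.

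*Step 4: a lower bound.* We prove that, for some $\boldsymbol\xi$,

$$\|\iota-\iota_0\|_t\le e^{CM}t,\tag{13}$$

$$\frac34\int\frac{|\iota|^2-|\iota_0|^2}P\,d^2k\ge c\|\iota-\iota_{\boldsymbol\xi}\|^2-CM^{1/2}\ln M.\tag{14}$$

By the triangle inequalities, $e(\mathbf p)$ is a positive combination of the squares of $d_j=2\mathbf n_j^\perp\cdot\mathbf p/\sqrt3$. On $\mathbb L$ the $d_j$ are integers with zero sum. Suppose $\mathbf n_1$ is split into two or more nonzero lattice vectors. Summed over the parts, $d_2^2$ and $d_3^2$ each give at least 1, and $\sum_jd_j^2$ gives at least 4. Therefore

$$\sum_ae(\mathbf p_a)\ge(1+c)\,e(\mathbf n_1).\tag{15}$$

Put $\beta=M^{12}$. Form clusters of level $n\ge0$ by linking the points of (12) at distance at most $\beta^n$. Call a cluster charged if its total moment is nonzero. The number $N_n$ of charged clusters is nonincreasing, and $1\le N_n\le CM$. Concentrating each cluster at one of its points gives a dipole sum $\omega_n$ with

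$$\|\iota-\omega_n\|_t\le CM^7\beta^nt.\tag{16}$$

Consider the shell $\Sigma_n=\{\beta^{-n-2}<k<\beta^{-n-1}\}$. One integration by parts bounds the scalar product on $\Sigma_n$ of two dipoles a distance $d$ apart by $C|\mathbf p||\mathbf p'|\beta^{n+2}/d$. So different clusters of level $n+3$ are orthogonal there, up to a total error $O(M^{-4})$.

Call a charged cluster of level $n$ isolated if it is the only one in its cluster of level $n+3$. At least $N_n-2(N_n-N_{n+3})$ are isolated, and

$$\|\iota\|^2_{\Sigma_n}\ge\ln\beta\sum_{\rm isolated}e(\mathbf p)-CM^{-4}.\tag{17}$$

Summing over $n\le M^{1/2}$ gives $\sum_{n\le M^{1/2}}N_n\le CM$. Hence $N_n\le CM^{1/2}$ for larger $n$. In particular, $N_{n+3}<N_n$ for at most $CM^{1/2}$ values of $n$, which we call exceptional.

Let $n_*$ be the first level with $N_n=1$, and let $\boldsymbol\xi$ be the position of its charged cluster. For nonexceptional $n<n_*$, (15) and (17) give

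$$\|\iota\|^2_{\Sigma_n}\ge(1+c)\|\iota_0\|^2_{\Sigma_n}.\tag{18}$$

Each such shell contributes at least $c\ln\beta$ to $Q_0$, so $t_*=\beta^{-n_*-1}\ge e^{-CM}$. By (16), $\|\iota-\iota_{\boldsymbol\xi}\|_t\le t/t_*$. Thus $\|\iota_{\boldsymbol\xi}-\iota_0\|_{t_*}^2\le CM$. This quantity grows like $\ln(|\boldsymbol\xi|t_*)$, so $|\boldsymbol\xi|\le e^{CM}$. Since $\|\iota_{\boldsymbol\xi}-\iota_0\|_t\le C|\boldsymbol\xi|t$, we obtain (13).

For (14), use $|\iota_0|=|\iota_{\boldsymbol\xi}|$ and split the integral into three parts.

1. On the nonexceptional shells with $n<n_*$, (18) gives at least $c\|\iota-\iota_{\boldsymbol\xi}\|^2_{\Sigma_n}$.
2. On the exceptional shells and on $k>1/\beta$, the squared norm of $\iota_{\boldsymbol\xi}$ is at most $CM^{1/2}\ln M$. There we use $|\iota|^2-|\iota_{\boldsymbol\xi}|^2\ge\frac12|\iota-\iota_{\boldsymbol\xi}|^2-2|\iota_{\boldsymbol\xi}|^2$.
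3. On $k<t_*$, the scalar product of $\iota_{\boldsymbol\xi}$ and $\iota-\iota_{\boldsymbol\xi}$ is $O(1)$, by summation over dyadic shells.

Adding the three parts proves (14).

*Step 5: the renormalized energy.* Define

$$\mathcal F=\lim_{\rho\to\infty}\int_{|\mathbf x|<\rho}[\mathcal E-W(Z)]=\mathcal N+\mathcal L,$$

where $\mathcal L$ is the contribution of $W'(Z)\cdot f$. Taylor's formula gives $\mathcal N=[1+O(\varepsilon^{1/2})]Q_0$, and

$$\mathcal L=2\,\mathrm{Re}\langle\iota_0,\iota-\iota_0\rangle+\int W_3'(Z)\cdot f .$$

By (13), the first term converges absolutely and is at most $CM$ in modulus. The second is $O(\varepsilon M^{1/2})$.

To justify the Fourier form, let $\hat\eta_\rho(\mathbf k)=\hat\eta(\rho\mathbf k)$. The restriction of $Z$ to the disc differs from $Z-\eta_\rho*Z$ by a function that is bounded in $L^2$ and uniformly $O(1/\rho)$. This difference tends weakly to zero.

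The same is true if the components of mode $j$ are restricted to the strip $|y_j|<\rho$, where $y_j=\mathbf n_j^\perp\cdot\mathbf x$. The strip integrals $\mathcal L_\rho$ thus satisfy

$$\mathcal L_\rho\to\mathcal L,\qquad|\mathcal L_\rho|\le CM .\tag{19}$$

The functional $\mathcal F$ is translation invariant, because $\mathcal E$ is bounded by $C|Z|^2$ plus an integrable function. By (11) and (14),

$$\mathcal F\ge cQ_{\boldsymbol\xi}-C\varepsilon^{1/2}M-CM^{1/2}\ln M .$$

Translate any configuration so that $Q_0\le\inf_{\boldsymbol\xi}Q_{\boldsymbol\xi}+1$. For small $\varepsilon$ this gives $\mathcal F\ge cQ_0-C$. So $\mathcal F$ is bounded below and has a minimizing sequence with bounded $Q_0$.

*Step 6: existence of a minimizer.* The sequence may oscillate across the lines, and the oscillations of the three modes may resonate. We treat this with Young measures, following an idea from nonlinear geometric optics [11].

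Let $\sigma_j^n(y)\in C(\mathbb R,\mathbb R^2)$ be the profile $(r_j,\theta_j)$ of the $n$th configuration on the line $y_j=y$. Normalize it so that $\theta_j\in[0,2\pi)$ where $\mathbf n_j\cdot\mathbf x=0$. The bound on $Q_0$ makes the distributions of these profiles tight over bounded intervals of $y$.

Take a countable determining family of observables $h^n(y)=\zeta(y)g(\sigma_j^n(y))$, with $\zeta\in C_c(\mathbb R)$ and $g$ bounded and continuous. For each observable, the $\hat h^n$ are uniformly Lipschitz and bounded in $L^2$. Each set $\{|\hat h^n|>1/l\}$, $l\in\mathbb N$, is therefore covered by a bounded number of unit intervals.

The centers of these intervals form countably many sequences in $n$. Pass to a subsequence along which every rational combination of them converges in $[-\infty,\infty]$. In their rational span, choose a complement $\Gamma$ to the bounded sequences. Let $\mathbb G$ be the compact dual of the discrete group $\Gamma$, and define $\tau_n(y)\in\mathbb G$ by $\lambda\mapsto e^{i\lambda_ny}$.

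Nonzero elements of $\Gamma$ diverge, so $\tau_n$ becomes equidistributed on every interval. Along a further subsequence, $(\tau_n,\sigma_j^n)$ has a Young measure $d\tau\,\nu^j_{y,\tau}$. Then $\hat h^n(\lambda_n+k)$ converges to the Fourier transform, on $\mathbb R\times\mathbb G$, of $h(y,\tau)=\zeta(y)\int g\,d\nu^j_{y,\tau}$.

Because $y_1+y_2+y_3=0$,

$$\iint h_1^n(y_1)h_2^n(y_2)h_3^n(y_3)\,dy_1dy_2=\frac1{2\pi}\int\hat h_1^n\hat h_2^n\hat h_3^n\,dk .$$

Outside finitely many bounded intervals around points $\lambda_n$, the right side contributes $O(1/l)$. These intervals are disjoint for large $n$, and dominated convergence applies on each. Letting $l\to\infty$ shows that the limit is $(h_1*h_2*h_3)(0)$ on $\mathbb R\times\mathbb G$. Hence the joint Young measure of the three profiles is the average, over $\tau_1+\tau_2+\tau_3=0$, of the product measures

$$\nu_\tau=\nu^1_{y_1,\tau_1}\otimes\nu^2_{y_2,\tau_2}\otimes\nu^3_{y_3,\tau_3}.$$

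Split off from the integrand of $\mathcal N$ its minimum over the derivatives. This minimum is a nonnegative continuous function of $(\mathbf x,r,\theta)$. By Step 1, the rest is a sum of three nonnegative terms, each involving one mode and convex in its derivatives. Their line integrals are lower semicontinuous in the profile. Consequently the average of $\mathcal N(\nu_\tau)$ is at most $\liminf\mathcal N$.

We now use the purification theorem [12]. It states that, given a probability kernel $\nu_y$ from an interval to a Polish space and finitely many functions integrable against $dy\,\nu_y$, some measurable map $\sigma(y)$ gives these functions the same integrals. Both $\mathcal N$ and $\mathcal L_\rho$ are affine in each factor of $\nu_\tau$. Apply the theorem to one mode at a time, on each unit interval of $y$. For almost every $\tau$, this yields a configuration in our class with the same $\mathcal N$ as $\nu_\tau$, and the same $\mathcal L_\rho$ for all integers $\rho$.

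Finally, let $\bar f$ be the weak $L^2$ limit of $f^n$. The bound (13) is uniform in $n$, so $\mathcal L(f^n)\to\mathcal L(\bar f)=\lim_\rho\mathcal L_\rho(\bar f)$. Also, $\mathcal L_\rho(\bar f)$ is the average of $\mathcal L_\rho(\nu_\tau)$. By (19) and dominated convergence, the average of $\mathcal F$ over the purified configurations is at most $\inf\mathcal F$. One of them is therefore a minimizer.

*Step 7: removal of the cutoffs.* For the minimizer, $J_j=\partial W/\partial q_j$ satisfies $\partial_jJ_j=U\sin\Phi$. On any bounded measurable set of lines, add to $\theta_j$ a function that passes linearly from 0 to $\pm2\pi$ over a unit interval and is constant on either side. The density $\mathcal E$ changes only on that interval, by at most $\pm2\pi J_j+C$. Minimality thus bounds the unit averages of $J_j$ on almost every line. Since $\partial_jJ_j$ is bounded, $|J_j|\le C$.

Now $J_j=2a_j(a_jq_j+2\kappa_jr_j)+O(\varepsilon^{1/2}|z|)$. Hence $|q|\le C(1+|r|)$, and the equations for $r$ give

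$$|-\varepsilon^2\partial_j^2r_j+(\mathsf Ar)_j|\le C+C\varepsilon^{1/2}|r| .$$

We claim that the operator on the left is inverted by convolution with a finite measure $\mathcal K$ of uniformly bounded mass. Scale out $\varepsilon$, let $\mathsf A'$ be the off-diagonal part of $\mathsf A$, and put $\mathsf g=\mathrm{diag}[(\mathsf A_{jj}+k_j^2)^{-1}]$. The inverse symbol is $(1+\mathsf{gA}')^{-1}\mathsf g$.

Each entry of $\mathsf g$ is the transform of an exponential density on a line, so products of two or three distinct entries are transforms of $L^1$ functions. Thus $\det(1+\mathsf{gA}')$ is one plus the transform of an $L^1$ function. It is positive because $\mathsf A>0$. By Wiener's lemma its reciprocal has the same form, and Cramer's rule proves the claim.

We obtain $|r|\le C+C\varepsilon^{1/2}|\mathcal K|*|r|$. As $r\in L^2+L^\infty$, iteration gives $|r|\le C$ for small $\varepsilon$. Therefore $|z|\le C<\varepsilon^{-1/2}$, and the cutoffs are inactive.

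The Euler-Lagrange equations are then the stationary equations (1) in polar form, and they bound $\partial_jB_j$ and $\partial_j^2B_j$. Property (a) follows from $Q_0<\infty$, and (b) from $|r|\le C$. A perturbation as in (c) leaves the cutoffs inactive and changes each $\theta_j$ by a compactly supported function. The dropped total derivative then contributes nothing, so (c) follows from minimality. ∎

The next statement shows that the nature of the core does change with the parameters.

**Proposition.** *Let $B$ be a bounded stationary solution of (1), with $\gamma\ge0$.*

*(i) If $\mu<0$, then $B$ is continuous. If it is also uniformly continuous, then $\nabla B\in L^2_{\rm loc}$, so the integrals (6) are finite.*

*(ii) If $\gamma$ is small enough, $\mu$ is large enough, and the second variation of $E$ at $B$ is nonnegative, then $|B_j|\ge c\mu^{1/2}$.*

*Proof.* For (i), put $\chi=\zeta\,[B(\cdot+\mathbf h)-B]$ with $\zeta=\exp(-R\sqrt{|\mu|/2})$. The potential in (2) is uniformly convex in each $B_j$ separately. Testing the difference of the equations therefore gives, on almost every line parallel to $\mathbf n_j$,

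$$\int|(\partial_j+iK_j)\chi_j|^2+\frac{|\mu|}2\int|\chi_j|^2\le\sum_{l\ne j}\int\chi_j\cdot H_{jl}\chi_l .\tag{20}$$

Here the $H_{jl}$ are real-linear maps, polynomial in $B$ and its translate.

For $l\neq j$, the integral of $|\chi_l|^2$ over this line is at most $C\|\chi_l\|_{L^2}\|\partial_l\chi_l\|_{L^2}$, with norms over the plane. This tends to zero with $\mathbf h$. By (20) so does $\sup|\chi|$, and $B$ is continuous.

If $B$ is uniformly continuous, integrate (20) over all lines, sum over $j$, and approximate $H_{jl}$ uniformly by Lipschitz functions. Since $\max(|k_j|,|k_l|)\ge k/2$, the high-frequency part of the right side is absorbed by the left. The low-frequency part is at most $C\|\chi\|_{L^2}\|\chi\|_{H^{-1}}\le C|\mathbf h|\,\|\chi\|_{L^2}$. Hence $\|\chi\|_{L^2}\le C|\mathbf h|$.

For (ii), the maximum principle along lines gives $|B_j|\le\mu^{1/2}+1$. The second variation in $B_j$ alone is nonnegative on almost every line. If the claim failed as $\gamma\to0$ and $\mu\to\infty$, rescaling on suitable lines and removing the carrier wave would give a limit $A$ with

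$$A''+A-|A|^2A=0,\qquad |A|\le1,\qquad A(0)=0 .$$

Such an $A$ is real up to a constant phase. Imaginary perturbations $i\chi$ would then satisfy $\int[\chi'^2-(1-A^2)\chi^2]\ge0$, which is false for slowly varying $\chi$. ∎

In conclusion, PHDs with smooth cores follow the asymptotic laws (8) and (9), whose only inputs from the core are two static radii. Cores are regular for subcritical hexagons, but no stable stationary solution has zeros when $\gamma$ is small and $\mu$ is large. For every $0\le\gamma<1$ and large $\mu$ there are locally minimizing defects that remain at rest under strain, so the force alone does not determine the velocity.

We have not computed $\ell_X$, $\ell_Y$ or the value of $\mu$ at which pinning begins. The theorem does not cover $\gamma\ge1$, which includes the simulations of Ref. [2]. It also concerns Eq. (1) itself. We expect the small transverse derivatives present in a real system to turn pinning into slow creep, but this remains to be shown.

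---

[1] L. M. Pismen and A. A. Nepomnyashchy, *Europhys. Lett.* **24**, 461 (1993).

[2] L. S. Tsimring, *Phys. Rev. Lett.* **74**, 4201 (1995), arXiv:patt-sol/9501001. Equation numbers refer to this Letter; a longer account is in *Physica D* **89**, 368 (1996).

[3] Y.-N. Young and H. Riecke, arXiv:physics/0107058; arXiv:nlin/0207056.

[4] P. Colinet, A. A. Nepomnyashchy, and J. C. Legros, *Europhys. Lett.* **57**, 480 (2002).

[5] A. Skaugen, L. Angheluta, and J. Viñals, arXiv:1710.05320; M. Salvalaglio and K. R. Elder, arXiv:2202.04196.

[6] P. W. Bates, P. C. Fife, X. Ren, and X. Wang, *Arch. Rational Mech. Anal.* **138**, 105 (1997).

[7] J. P. Hirth and J. Lothe, *Theory of Dislocations*, Wiley, New York, 1982. For multiscale energy bounds, and for minimization relative to a far field in a lattice model, see L. De Luca, A. Garroni, and M. Ponsiglione, *Arch. Rational Mech. Anal.* **206**, 885 (2012); T. Hudson and C. Ortner, arXiv:1304.2500.

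[8] E. Bodenschatz, W. Pesch, and L. Kramer, *Physica D* **32**, 135 (1988); see also L. M. Pismen and J. D. Rodriguez, *Phys. Rev. A* **42**, 2471 (1990).

[9] L. Radzihovsky, *Phys. Rev. Lett.* **115**, 247801 (2015); J. Romano, B. Mahault, and R. Golestanian, arXiv:2311.07970.

[10] M. M. Sushchik and L. S. Tsimring, *Physica D* **74**, 90 (1994).

[11] J.-L. Joly, G. Métivier, and J. Rauch, *Ann. of Math.* **142**, 121 (1995).

[12] A. Dvoretzky, A. Wald, and J. Wolfowitz, *Pacific J. Math.* **1**, 59 (1951); for the form used here, E. A. Feinberg and A. B. Piunovskiy, *Theory Probab. Appl.* **50**, 463 (2006).
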